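\documentclass[a4paper,british]{amsart}
\usepackage{babel}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\coho}[2][*]{\mathrm{H}^{#1}(#2)}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\frakc}{\mathfrak{c}}
\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\frakp}{\mathfrak{p}}
\newcommand{\frakq}{\mathfrak{q}}

\begin{document}

\title{A short proof of Green's theorem on the depth of group cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Green showed that the depth of the mod-$p$ cohomology ring of a $p$-group
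attains Duflot's lower bound exactly when a certain family of centralisers
fails to detect the ring, and exactly when there is an associated prime of
that dimension. We deduce this from a formula: the depth is the rank of a
central elementary abelian subgroup plus the local depth at the prime which
that subgroup defines. The formula is obtained by applying one automorphism
to one polynomial extension of the cohomology ring.
\end{abstract}

\maketitle

\section*{Introduction}
\noindent
Fix a prime $p$, and take all cohomology with coefficients in
$k = \mathbb{F}_p$. Let $G$ be a finite $p$-group, $C$ the subgroup of
central elements of order dividing~$p$, and $z$ the rank of~$C$.
By a theorem of Duflot~\cite{Duflot} the depth of $\coho{G}$ is at
least~$z$. Our purpose is to give a short proof of the following result,
which is Theorem~0.1 of~\cite{Green}.

\begin{theorem}[Green]
\label{theorem:introMain}
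For a finite $p$-group $G$ with centre of $p$-rank~$z$, these three
conditions are equivalent:
\begin{enumerate}
\item
Some nonzero class in $\coho{G}$ restricts to zero on $C_G(U)$ for every
elementary abelian subgroup $U$ of rank $z+1$.
\item
$\dim \coho{G}/\frakp = z$ for some associated prime $\frakp$ of $\coho{G}$.
\item
$\depth \coho{G} = z$.
\end{enumerate}
\end{theorem}

\noindent
This is the case of minimal depth of a conjecture of
Carlson~\cite{Carlson}, which is now known to fail in
general~\cite{DaiEtAl}. Carlson had shown that (1) implies~(3), and the
difficulty lies in getting from (3) to the other two conditions. Green does
so by building polarised systems of parameters out of norms, Steenrod
operations and Dickson invariants. Kuhn's later proof
(\cite[Theorem~2.13]{Kuhn:Primitives}, \cite[\S2]{Kuhn:Nilpotence}) covers
all finite groups and compact Lie groups. It rests on a freeness theorem for
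$\coho{C}$-comodules over a Duflot subalgebra, and on a further class which
extends Duflot's regular sequence on all the centralisers at once.

Theorem~\ref{theorem:introMain} is proved below as
Theorem~\ref{theorem:main}. No classes or regular sequences have to be
constructed in order to get from (3) to (2) and~(1). Instead we use the
following formula, which is a case of Theorem~\ref{theorem:formula}.

\begin{theorem}
\label{theorem:introFormula}
Let $\frakc$ be the prime ideal of classes whose restriction to $C$ is
nilpotent. Then
\[
\depth \coho{G} = z + \depth \coho{G}_{\frakc} \, .
\]
\end{theorem}

\noindent
Duflot's bound can be read off from this, and so can the fact that the bound
is attained just when $\frakc$ is an associated prime. The formula needs
nothing from group cohomology beyond finite generation, the K\"unneth theorem
and the ring $\coho{C}$. As in Broto and Henn's proof~\cite{BrotoHenn} of
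Duflot's theorem, the starting point is that $(g,c) \mapsto gc$ is a
homomorphism from $G \times C$ to~$G$.
\medskip

\noindent
Sections~\ref{section:polynomial}, \ref{section:shear}
and~\ref{section:sharp} contain the whole proof, if one quotes Carlson's
implication as Green does. To make the paper self-contained,
\S\ref{section:transfer} supplies the one lemma needed to prove that
implication too. In \S\ref{section:polarised}, which is not used elsewhere,
we also recover Green's second theorem, that polarised systems compute the
depth.

\section{Depth and polynomial extensions}
\label{section:polynomial}
\noindent
For a finite group $L$ let $R_L$ be the commutative ring $\coho{L}$ if
$p = 2$, and its even-degree part if $p$ is odd. Put $H = \coho{G}$ and
$R = R_G$, and let $\frakm$ be the positive-degree ideal of~$R$. By the
Evens--Venkov theorem~\cite[\S7.4]{Evens}, $R$ is a finitely generated
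$k$-algebra and $\coho{L}$ is a finitely generated $R$-module for each
$L \leq G$. The depth of a finitely generated graded $R$-module $M$ is the
depth of $M_{\frakm}$. For $M = \coho{L}$ this agrees with the depth of the
ring $\coho{L}$, as depth is unchanged by finite restriction of scalars.
As usual we identify the associated primes of the ring $H$ with those of
the $R$-module~$H$.\footnote{For odd $p$ the odd-degree classes generate a
nilpotent ideal, so $H$ and $R$ have the same primes and the same quotients
by them. If $H_{\frakp}$ has a nonzero element killed by $\frakp \subset R$,
then multiplying it by odd-degree classes for as long as it stays nonzero
gives one which is killed by these classes too.}

Write $\dim \frakp$ for the Krull dimension of the quotient by a
prime~$\frakp$. We need three textbook facts, in which rings are commutative
Noetherian and modules are finitely generated.
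\begin{description}
\item[(D1)]
A prime $\frakp$ is associated to $M$ if and only if
$\depth M_{\frakp} = 0$.
\item[(D2)]
If $M$ is a graded $R$-module and $\frakp$ is a homogeneous prime, then
$\depth M \leq \depth M_{\frakp} + \dim \frakp$
\cite[Lemma~9.3.2]{BrodmannSharp}. In particular
$\depth M \leq \dim \frakp$ for every associated prime $\frakp$ of~$M$,
since such primes are homogeneous.
\item[(D3)]
If $(A,\mathfrak{n}) \rightarrow B$ is a flat local homomorphism and $M$ is
an $A$-module, then
$\depth_B (M \otimes_A B) = \depth_A M + \depth B/\mathfrak{n}B$
\cite[Proposition~1.2.16]{BrunsHerzog}.
\end{description}

\begin{lemma}
\label{lemma:polynomial}
Let $M$ be a finitely generated $R$-module, $\frakq$ a prime of the
polynomial ring $R[t] = R[t_1,\ldots,t_z]$, and $\frakp = \frakq \cap R$.
Then
\[
\depth M[t]_{\frakq} = \depth M_{\frakp} + z + \dim \frakp - \dim \frakq \, .
\]
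\end{lemma}

\begin{proof}
Let $K \subseteq K'$ be the fraction fields of $R/\frakp$ and $R[t]/\frakq$.
The fibre of the flat local homomorphism
$R_{\frakp} \rightarrow R[t]_{\frakq}$ is the localisation of $K[t]$ at a
prime with residue field~$K'$. So it is a regular local ring, of dimension
and depth
$z - \operatorname{trdeg}_K K' = z + \dim \frakp - \dim \frakq$.
Now apply~(D3).
\end{proof}

\section{The shear automorphism}
\label{section:shear}
\noindent
In this section $G$ may be any finite group, and $C$ any central elementary
abelian $p$-subgroup, of rank $z$ say. The quotient of $\coho{C}$ by its
nilradical is a polynomial ring $k[t] = k[t_1,\ldots,t_z]$, where the $t_i$
have degree one if $p = 2$ and degree two otherwise. Let $\frakc$ be the
kernel of the map $R \rightarrow k[t]$ induced by restriction to~$C$. As
$k[t]$ is a domain and is finite over~$R$, the ideal $\frakc$ is prime and
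$\dim \frakc = z$.

\begin{theorem}
\label{theorem:formula}
With this notation, $\depth H = z + \depth H_{\frakc}$.
\end{theorem}

\begin{proof}
Since $C$ is central, $\theta(g,c) = (gc,c)$ is an automorphism of
$G \times C$. It commutes with the projection to~$C$, so the automorphism
$\theta^*$ of $H \otimes_k \coho{C}$ fixes $1 \otimes \coho{C}$ elementwise.
Factoring out the nilradical of $\coho{C}$, we obtain a degree-preserving
ring automorphism $\sigma$ of $H[t]$. It restricts to an automorphism of
$R[t]$, because $R[t]$ is either the whole of $H[t]$ or its even-degree part.

Let $\varepsilon \colon R[t] \rightarrow k[t]$ be the surjection induced by
$c \mapsto (1,c)$, and put
\[
\frakq = \ker \varepsilon = \frakm[t] \, , \qquad
\frakq' = \ker (\varepsilon \sigma) = \sigma^{-1}(\frakq) \, .
\]
Both are primes of dimension~$z$, and $\frakq \cap R = \frakm$. As
$\theta(1,c) = (c,c)$, the map $\varepsilon \sigma$ is given on $R$ by
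restriction to~$C$, and so $\frakq' \cap R = \frakc$. Hence
Lemma~\ref{lemma:polynomial} yields
\[
\depth H[t]_{\frakq} = \depth H_{\frakm} \, , \qquad
\depth H[t]_{\frakq'} = \depth H_{\frakc} + z \, .
\]
The two left hand sides are equal, for $\sigma$ carries the local ring
$R[t]_{\frakq'}$ and its module $H[t]_{\frakq'}$ isomorphically onto
$R[t]_{\frakq}$ and $H[t]_{\frakq}$.
\end{proof}

\begin{corollary}
\label{coroll:Duflot}
The depth of $H$ is at least~$z$, with equality if and only if $\frakc$ is
an associated prime of~$H$.
\end{corollary}

\begin{proof}
Combine Theorem~\ref{theorem:formula} with (D1).
\end{proof}

\begin{remark}
Geometrically, the variety of $C$ acts on the variety of $G$ by translations,
and $\frakc$ is the generic point of the orbit of the origin. So
Theorem~\ref{theorem:formula} is an instance of the familiar principle that a
space looks the same at all points of an orbit. The inequality in
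Corollary~\ref{coroll:Duflot} is Duflot's. The criterion for equality is also
known: it is the central case of a theorem of Okuyama~\cite{Okuyama}, whose
proof draws on Green's results (see the discussion in~\cite{Schafer}).
\end{remark}

\section{Transfer from a centraliser}
\label{section:transfer}
\noindent
From now on $G$ and $C$ are as in the Introduction. The next lemma is the
part of Benson's theorem on the image of the transfer~\cite{Benson} which
underlies Carlson's implication. It is not new, and the use of the norm map
in its proof is a standard device. We quote Quillen's
theorem~\cite{Quillen} that a class which restricts to zero on every
elementary abelian subgroup is nilpotent, and the Mackey formulae for the
transfer $\Tr$ and the Evens norm~$\N$ \cite[\S4.2 and \S6.1]{Evens}.

\begin{lemma}
\label{lemma:split}
For each prime $\frakp$ of $R$ there is an elementary abelian subgroup
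$V \geq C$ such that $\frakp$ contains the kernel of
$\Res_V \colon R \rightarrow R_V$, and the restriction map
$H_{\frakp} \rightarrow \coho{C_G(V)}_{\frakp}$ is a split injection of
$R_{\frakp}$-modules.
\end{lemma}

\begin{proof}
We may ignore the condition $V \geq C$, since passing from $V$ to $VC$ keeps
the centraliser and can only shrink the kernel. By Quillen's theorem $\frakp$
contains $\ker \Res_V$ for some elementary abelian~$V$. Take $V$ minimal with
this property. By lying over, $\frakp = \ker(\phi \circ \Res_V)$ for some
homomorphism $\phi$ from $R_V$ to a field. Embed $V^* = \Hom(V,k)$ in
$\coho[2]{V}$ by the Bockstein. If $0 \neq \lambda \in V^*$, then every
element of $R_V$ which restricts to zero on $\ker \lambda$ is nilpotent
modulo~$\lambda$. So $\phi(\lambda) \neq 0$ by the minimality of~$V$, and
$\phi$ is injective on~$V^*$.

Put $L = C_G(V)$ and $W = N_G(V)/L$. As $W$ acts faithfully on~$V^*$, the
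homomorphisms $\phi \circ w$ for $w \in W$ are distinct on $k[V^*]$.
Dedekind's lemma on the independence of characters therefore provides a
$y \in k[V^*]$, which we may take homogeneous, with
$\phi(\sum_w wy) \neq 0$. Let $e$ be the product of the nonzero elements
of~$V^*$. Then $e$ is $W$-invariant, $\phi(e) \neq 0$, and $e$ restricts to
zero on each proper subgroup of~$V$.

Set $u = \N_V^L(ey)$ and $q = |L:V|$, a power of~$p$. As $V$ is central
in~$L$, the Mackey formula for the norm shows that $u$ restricts to $(ey)^q$
on~$V$, and to zero on each subgroup of $L$ not containing~$V$. So in the
Mackey formula for $\Res_V \Tr_L^G(u)$ only the double cosets inside $N_G(V)$
contribute, and
\[
\Res_V \Tr_L^G(u) = \sum_{w \in W} w(ey)^q
= \Bigl( e \sum_{w \in W} wy \Bigr)^q \, .
\]
Thus $\Tr_L^G(u) \notin \frakp$. By Frobenius reciprocity, restriction to $L$
followed by the $R$-linear map $x \mapsto \Tr_L^G(ux)$ is multiplication by
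$\Tr_L^G(u)$, which is invertible on $H_{\frakp}$.
\end{proof}

\section{When Duflot's bound is attained}
\label{section:sharp}
\noindent
Let $J$ be the kernel of the restriction map
$H \rightarrow \prod_U \coho{C_G(U)}$, where $U$ runs over the elementary
abelian subgroups of rank $z+1$. If there are none then $J = H$. Using only
those $U$ which contain $C$ would give the same kernel, since
$C_G(U) = C_G(UC)$ and $UC$ contains a subgroup $U' \geq C$ of rank $z+1$.

\begin{theorem}
\label{theorem:main}
For a finite $p$-group $G$ the following are equivalent:
\begin{enumerate}
\item
$J \neq 0$.
\item
$H$ has an associated prime of dimension~$z$.
\item
$\depth H = z$.
\end{enumerate}
\end{theorem}

\begin{proof}
$(3) \Rightarrow (2)$:
By Corollary~\ref{coroll:Duflot} the prime $\frakc$ is associated, and it has
dimension~$z$.

$(2) \Rightarrow (1)$:
If $J = 0$, then each associated prime of $H$ is associated to one of the
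$R$-modules $\coho{C_G(U)}$. As $U$ is central in $C_G(U)$, this module has
depth at least $z+1$ by Corollary~\ref{coroll:Duflot}. So the prime has
dimension at least $z+1$, by~(D2).

$(1) \Rightarrow (3)$, which is Carlson's implication:
Let $\frakp$ be an associated prime of~$J$, and hence of~$H$. Choose $V$ as
in Lemma~\ref{lemma:split}. Since $J_{\frakp} \neq 0$, the restriction of $J$
to $C_G(V)$ is nonzero, and so $V$ contains no subgroup of rank $z+1$.
Therefore $V = C$ and $\frakp \supseteq \ker \Res_C$, which gives
$\dim \frakp \leq z$. Now
$z \leq \depth H \leq \dim \frakp \leq z$ by Corollary~\ref{coroll:Duflot}
and~(D2).
\end{proof}

\section{Polarised systems}
\label{section:polarised}
\noindent
Let $r$ be the $p$-rank of~$G$, so that $\depth H \leq \dim H = r$
by~\cite{Quillen}. A polarised system of parameters in the sense
of~\cite[Definition~2.2]{Green} includes homogeneous classes
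$\kappa_1, \ldots, \kappa_{r-z} \in \frakm$ with the following two
properties, which are immediate from the axioms (PS4) and (PS3) given there.
\begin{description}
\item[(P1)]
Each $\kappa_j$ restricts to zero on~$C$.
\item[(P2)]
If $V \geq C$ is elementary abelian of rank $z+s$, then
$\kappa_1, \ldots, \kappa_s$ restrict to part of a homogeneous system of
parameters for $\coho{V}$.
\end{description}
The next result therefore contains Theorem~0.2 of~\cite{Green}. For $j = 1$
it says that the depth is $z$ just when $\kappa_1$ is a zero divisor, which
is the additional criterion in Theorem~8.1 of that paper.

\begin{theorem}
\label{theorem:polarised}
Assume (P1) and (P2), and let $0 \leq j \leq r-z$. Then
$\kappa_1, \ldots, \kappa_j$ is a regular sequence in $H$ if and only if
$\depth H \geq z + j$.
\end{theorem}

\begin{proof}
The sequence lies in $\frakc$ by (P1). So if it is regular then
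$\depth H_{\frakc} \geq j$, and Theorem~\ref{theorem:formula} gives
$\depth H \geq z+j$.

Conversely, let $\depth H \geq z+j$ with $j \geq 1$. By induction
$\kappa_1, \ldots, \kappa_{j-1}$ is regular. Suppose that $\kappa_j$ lies in
an associated prime $\frakp$ of $H/(\kappa_1, \ldots, \kappa_{j-1})H$. Then
$\frakp$ contains $\kappa_1, \ldots, \kappa_j$, and
$\depth H_{\frakp} = j-1$. Choose $V$ as in Lemma~\ref{lemma:split}, of rank
$z+s$ say. Some prime of $R_V$ lies over~$\frakp$, and so (P2) gives
\[
\dim \frakp \leq z + s - \min(s,j) = z + \max(s,j) - j \, .
\]
Now $H_{\frakp}$ is a direct summand of $\coho{C_G(V)}_{\frakp}$, and
$\depth \coho{C_G(V)} \geq z+s$ by Corollary~\ref{coroll:Duflot}. Applying
(D2) both to $\coho{C_G(V)}$ and to $H$ we find that
\[
\depth H_{\frakp} + \dim \frakp \geq z + \max(s,j) \, .
\]
Hence $\depth H_{\frakp} \geq j$, a contradiction.
\end{proof}

\section{Two examples}
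\noindent
Take $p = 2$. The dihedral group of order $8$ has $z = 1$ and cohomology ring
$k[x,y,w]/(xy)$, with generators in degrees $1,1,2$. Here $\frakc = (x,y)$,
and $H_{\frakc}$ is the local ring of $k(w)[x,y]/(xy)$ at the origin. This
has depth one, and accordingly $H$ has depth two.

The semidihedral group of order $16$ also has $z = 1$. Its cohomology ring is
$k[x,y,v,w]/(xy,\, x^3,\, xv,\, v^2 + y^2 w)$, with generators in degrees
$1,1,3,4$ (see~\cite{EvensPriddy}). This time $\frakc = (x,y,v)$ is the
annihilator of~$x^2$. So $H_{\frakc}$ has depth zero, and $H$ has depth one.

\end{document}
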